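\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\edel{\backslash}
\def\G{\mathcal{G}}
\def\hC{\widehat{C}}
\def\hD{\widehat{D}}
\def\hangitem{\par\hangindent=2\parindent\hangafter=1}
\def\step#1{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title{\bf A short proof of the characterization of\\
$K_{2,4}$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellingham, Marshall, Ozeki and Tsuchiya determined all graphs with no
$K_{2,4}$ minor. We give a short, elementary proof of their whole theorem:
the list of $3$-connected graphs, the construction of the $2$-connected
graphs from these, and the sets of edges that may be subdivided in that
construction. In the planar $3$-connected case, deleting a vertex of maximum
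degree leaves a cycle with noncrossing chords, and one inequality controls
the chords. In the nonplanar case, a subdivision of $K_{3,3}$ and one further
path account for all but at most one edge. No other classification of
$3$-connected graphs, splitter theorem or computation is needed.
\end{abstract}

\section{Introduction}

Forbidding one small minor sometimes leaves a class of graphs that can be
written down explicitly. For example, every block of a graph with no
$K_{2,3}$ minor is outerplanar or is $K_4$. For $K_{2,t}$ with $t$ arbitrary,
Chudnovsky, Reed and Seymour \cite{CRS} found the extremal edge density, and
Ding \cite{Ding} gave an approximate structure theorem. For $t=4$, Dieng and
Gavoille (see \cite{Dieng} and \cite[Section 4]{EMOT}) proved that each block
can be made outerplanar by deleting at most two vertices, and at most one if
it is planar. The exact description for $t=4$ is due to Ellingham, Marshall,
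Ozeki and Tsuchiya \cite{EMOT}. It has since been applied to coloring by Lo,
Wang, Zhou and Zhu \cite{LWZZ}.

The proof in \cite{EMOT}, the simplest that we know of, starts from Ding and
Liu's classification \cite{DL} of the $3$-connected graphs that exclude the
octahedron minus an edge. It uses Seymour's Splitter Theorem to list the
$3$-connected minors of four particular graphs, and then goes through the
$3$-sums of wheels and prisms. (The authors mention that this replaced a
longer argument based on a longest non-hamilton cycle.) To pass to
$2$-connected graphs one must also know which sets of edges can be
subdivided. For fifteen small graphs the proof of this is left to Marshall's
dissertation \cite{Marshall}, with a computer check as confirmation.

Here we prove the entire characterization, including those fifteen cases,
directly. Apart from Menger's Theorem and elementary properties of
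$2$-connected and plane graphs, we use three textbook facts
(see \cite{Diestel}).

\smallskip
\hangitem (Kuratowski) A nonplanar graph contains a subdivision of $K_5$ or
$K_{3,3}$.
\hangitem (Chartrand and Harary \cite{CH}) A graph is outerplanar exactly
when it contains no subdivision of $K_4$ or $K_{2,3}$, or equivalently neither
graph as a minor.
\hangitem (Tutte \cite{Tutte}) Each face of a $3$-connected plane graph is
bounded by an induced cycle whose vertices do not separate the graph.

\smallskip
The main new steps are Lemmas \ref{lem:planar} and \ref{lem:nonplanar}, which
produce the $3$-connected graphs. The first begins with a sharper form, for
$3$-connected graphs, of the planar case of Dieng and Gavoille's result. It
looks at the faces around a vertex of large degree; the neighborhood of such a
vertex is also the starting point in \cite{MYG} for $4$-connected planar
graphs with no $K_{2,5}$ minor. The second uses the classical method of adding
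paths to a Kuratowski subgraph. The theorems, the names of the graphs, and the
notions of spine, $xy$-outerplanar graph and subdividable set all come from
\cite{EMOT}. We point out the arguments adapted from that paper as they occur,
and we assume none of its results. Objects specified there by drawings are
described here in words, without relying on the drawings.

Graphs are finite and simple, and we often identify a path with its vertex
set. A \textit{neighbor} of a set $X$ is a vertex outside $X$ adjacent to a
vertex of $X$. A \textit{model} $(X,Y;S)$ consists of disjoint connected sets
of vertices $X$ and $Y$ and a set $S$ of four common neighbors. A graph has a
$K_{2,4}$ minor exactly when it has a model: each of the four small branch
sets can be reduced to a path between the two large ones, and all but one
vertex of this path absorbed into a large one. For a subgraph $J$, a
\textit{$J$-path} is a nontrivial path that has its ends, but no other vertex
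and no edge, in $J$. The \textit{wheel} $W_n$, $n\ge4$, has a \textit{hub}
joined by \textit{spokes} to all vertices of an $(n-1)$-cycle, the
\textit{rim}.

Section \ref{sec:three} treats $3$-connected graphs, Section \ref{sec:two}
completes the characterization, and Section \ref{sec:cons} records two
by-products.

\section{The $3$-connected case}\label{sec:three}

We first describe the graphs and show that they have no $K_{2,4}$ minor. Doing
this with certain edges already subdivided will save work in Section
\ref{sec:two}. We then show that there are no other graphs.

\subsection{The infinite family}

Let $r,s\ge2$ and $r+s\in\{n-2,n-1\}$. The graph $G_{n,r,s}$ is formed from a
path $v_1v_2\ldots v_n$, its \textit{spine}, by joining $v_1$ to
$v_{n-r},\ldots,v_{n-1}$ and joining $v_n$ to $v_2,\ldots,v_{s+1}$. Adding
$v_1v_n$ gives $G^+_{n,r,s}$, and $G^{(+)}_{n,r,s}$ stands for either graph.
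Let $\G$ consist of these graphs and the wheels. Reversing the spine exchanges
$r$ and $s$. When $r=2$, the path $v_{n-2}v_{n-3}\ldots v_1v_{n-1}v_n$ is the
\textit{second spine}. Relabeling along it shows that
$G_{n,2,n-3}\cong G^+_{n,2,n-4}$ for $n\ge6$. Also $G_{5,2,2}\cong W_5$,
$G^+_{5,2,2}\cong K_5\edel e$, and $G_{6,2,2}$ is the triangular prism.

Call a hamilton path $v_1\ldots v_n$ of a graph \textit{admissible} if, for
some $k$, every edge off the path is either $v_1v_j$ with $j\ge k$ or $v_nv_j$
with $j\le k$. Spines are admissible ($k=s+1$), as are second spines
($k=n-2$). So is a path that goes around the rim of a wheel and then to the
hub ($k=n-1$). The next proof is adapted from \cite[Lemma 2.2]{EMOT}.

\begin{lemma}\label{lem:path}
A graph with an admissible path has no $K_{2,4}$ minor.
\end{lemma}

\begin{proof}
Suppose $(X,Y;S)$ is a model. If $X$ lies in the induced path
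$v_2\ldots v_{n-1}$, then $S$ consists of $v_1$, $v_n$ and one vertex of this
path on each side of $X$, and $Y$ cannot be adjacent to both of the latter.
The same applies to $Y$. So we may assume that $v_1\in X$, $v_n\in Y$ and
$S=\{v_a,v_b,v_c,v_d\}$ with $1<a<b<c<d<n$.

A path from $v_1$ through $X$ to $v_b$ starts with an edge $v_1v_i$, where
$a<i<c$, and then follows the admissible path. Likewise, a path from $v_n$
through $Y$ to $v_c$ starts with $v_nv_j$, where $b<j<d$. Thus
$b<j\le k\le i<c$, and both paths contain $v_k$. This puts $v_k$ in $X\cap Y$,
a contradiction.
\end{proof}

\subsection{Small cases}

There are nine \textit{exceptional} graphs. The first four are $K_5$, the
graph $K_{3,3}$ with parts $\{u,v,w\}$ and $\{a_1,a_2,a_3\}$, and
$$A=K_{3,3}+uv,\qquad A^+=A+a_1a_2.$$
For the other five, start with a triangle $b_1b_2b_3$ and three pendant edges
$a_ib_i$, called \textit{rungs}.

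\smallskip
\hangitem $\bullet$ Adding vertices $u$ and $v$, each adjacent to
$a_1,a_2,a_3$, gives $C$, and $C^+=C+uv$.
\hangitem $\bullet$ Contracting one rung of $C$ or $C^+$ gives $B$ or $B^+$,
respectively.
\hangitem $\bullet$ Adding instead the triangle $a_1a_2a_3$ and a vertex $z$
adjacent to $a_1,a_2,a_3$ gives $D$.

\smallskip
Let $\hC$ be $C^+$ with each rung subdivided once. Let $\hD$ be $D$ with each
rung and $za_1$ subdivided once. Contracting one, two or all three of the
subdivided rungs of $\hC$ to single vertices gives $B^+$, $A^+$ or $K_5$. So
every exceptional graph is a minor of $\hC$ or $\hD$.

\begin{lemma}\label{lem:hats}
Neither $\hC$ nor $\hD$ has a $K_{2,4}$ minor.
\end{lemma}

\begin{proof}
A \textit{net} is a triangle $b_1b_2b_3$ with three disjoint paths
$M_1,M_2,M_3$, where $M_i$ starts at $b_i$. A connected set in a net has at
most three neighbors. Indeed, if it meets the triangle then it has at most one
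neighbor on each $M_i$, and otherwise it is a subpath of some $M_i-b_i$.

Suppose $(X,Y;S)$ is a model in $\hD$. Each $\hD-a_i$ is outerplanar, being a
cycle with two noncrossing chords and some pendant edges. It therefore has no
$K_{2,3}$ minor, so $a_i\in X\cup Y$. We may assume that $Y$ contains two of
the $a_i$. Deleting these two leaves a net in which $X$ has four neighbors, a
contradiction.

Suppose $(X,Y;S)$ is a model in $\hC$, and consider the net $\hC-\{u,v\}$. If
$X$ lies in this net, then to have four neighbors it must contain some $a_i$
and meet the triangle. Say $M_1\subseteq X$. Then $S=\{u,v,s_2,s_3\}$ with
$s_i\in M_i$, and the triangle lies in $X\cup S$. Hence $Y$ cannot be adjacent
to both $s_2$ and $s_3$. By symmetry we may therefore assume that $u\in X$ and
$v\in Y$, and also that $|S\cap M_1|\ge2$. Let $s$ be any vertex of
$S\cap M_1$ other than the one nearest $a_1$. Take paths to $s$ from $u$
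through $X$ and from $v$ through $Y$. Each runs along all of $M_2$ or $M_3$
and later reaches $b_1$, and they share only $s$. So $s=b_1$ and
$M_2\cup M_3\subseteq X\cup Y$. This gives $|S|=2$, a contradiction.
\end{proof}

\subsection{Characterization of $3$-connected graphs}

\begin{theorem}[\cite{EMOT}]\label{thm:three}
A $3$-connected graph has no $K_{2,4}$ minor if and only if it is isomorphic
to a member of $\G$ or to one of $K_5$, $K_{3,3}$, $A$, $A^+$, $B$, $B^+$,
$C$, $C^+$, $D$.
\end{theorem}

Sufficiency follows from Lemmas \ref{lem:path} and \ref{lem:hats}. We prove
necessity first for planar and then for nonplanar graphs.

\begin{lemma}\label{lem:planar}
A $3$-connected planar graph $G$ with no $K_{2,4}$ minor is isomorphic to $D$
or to a member of $\G$.
\end{lemma}

\begin{proof}
Let $h$ be a vertex of maximum degree $\Delta$, and call its neighbors
\textit{red}. Draw $G$ with $h$ in the outer face of the $2$-connected graph
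$G-h$, and let $Z$ be the cycle bounding that face. The red vertices divide
$Z$ into $\Delta$ paths with red ends, the \textit{segments}, each of which
bounds a face together with $h$. By Tutte's theorem, no segment contains both
ends of a chord of $Z$, or all neighbors of a component of $G-h-V(Z)$. If
$p,q\in V(Z)$ lie in no common segment, then $Z-\{p,q\}$ consists of two
paths, the \textit{sides} of $\{p,q\}$, and each contains a red vertex.

The \textit{weight} of a subpath of $Z$ is $2$ if it has a red inner vertex,
and otherwise is its number of red vertices. Thus weight $1$ means that there
is just one red vertex and it is an end. We use the following inequality.
\begin{quote}
$(*)$ Let $Y$ be a connected set in $G-h$. Disjoint subpaths of $Z-Y$ whose
ends are all neighbors of $Y$ have total weight at most $3$.
\end{quote}
To see this, let $X$ consist of $h$ and the interiors of those subpaths that
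have a red inner vertex. Then $X$ is connected, and a subpath of weight $i$
supplies $i$ common neighbors of $X$ and $Y$.

\step{Step 1: $Z$ contains every vertex of $G-h$.}
Suppose $U$ is a component of $G-h-V(Z)$. Call its neighbors \textit{blue};
there are at least three, all on $Z$. Some two blue vertices $p,q$ lie in no
common segment. This is clear if some blue vertex is not red, since that
vertex lies in only one segment. Otherwise the blue vertices have degree at
least $4$, so $\Delta\ge4$, and among any three red vertices two are not
consecutive.

We find $t,t'$ such that $Z-\{t,t'\}$ has two components, each containing a
red vertex and a blue vertex. This is a contradiction, because after $U$ is
contracted these components have the common neighbors $t,t',h,U$.

If $\Delta\ge4$, apply $(*)$ to $U\cup\{p,q\}$. Some side $I$ of $\{p,q\}$ has
only one red vertex $t$. The $pq$-path $Z-I$ has at least three red vertices,
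and we let $t'$ be the second of them. If $\Delta=3$, no vertex has both
colors. List $p$, $q$, a third blue vertex and the three red vertices in
cyclic order as $c_1,\ldots,c_6$. The color changes at least four times around
this list. So for some $i$ it changes both from $c_i$ to $c_{i+1}$ and from
$c_{i+3}$ to $c_{i+4}$, with indices modulo $6$. Take $t=c_{i+2}$ and
$t'=c_{i+5}$.

\step{Step 2: each chord cuts off a fan.}
Now $G-h$ consists of $Z$ and noncrossing chords, and each of its vertices is
red or is on a chord. Let $pq$ be a chord. By $(*)$ it has a side $I$ of
weight $1$. Call such a side \textit{light}, and call its red vertex $t$ its
\textit{tip}. We may assume that $pt\in E(Z)$. A chord with an end in $I$ has
a side within $I$, and this side must contain $t$. So that chord joins $p$ to
$I-t$. It follows that $p$ is adjacent to every vertex of $I$, that $t$ is on
no chord, and that the two neighbors of $t$ on $Z$ are joined by a chord.

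\step{Step 3: one fan.}
If there are no chords then $G$ is a wheel. Otherwise choose $pq$ and $I$ as
in Step 2 with $|I|$ maximum, and let $I'$ be the other side. Suppose no chord
has an end in $I'$, so that all of $I'$ is red. Label $Z$ as
$v_1\ldots v_{n-1}$ with $v_1=p$ and $v_{n-1}=t$, and put $v_n=h$. Then
$q=v_{n-r}$, where $r=|I|+1\ge2$. The red vertices are $t$, the vertices
$v_2,\ldots,v_{s+1}$ for some $s\in\{n-r-2,n-r-1\}$, and possibly $p$. Since
$\deg h\ge\deg p$, we have $s\ge r$. Hence $G=G^{(+)}_{n,r,s}$.

\step{Step 4: two fans.}
Suppose instead that some chord has an end in $I'$. One of its sides properly
contains $I$, so the other is light, with a tip $t'\in I'$. Changing notation,
let the components of $Z-\{t,t'\}$ be a $pp'$-path $P$ and a $qq'$-path $Q$,
where $p,q$ are adjacent to $t$ and $p',q'$ to $t'$. By Step 2, $pq$ and
$p'q'$ are chords. They are distinct, because a cycle with two noncrossing
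chords has length at least $5$.

Applying $(*)$ to $Y=P$ and the subpaths $t$, $t'$, $Q$ shows that $Q$ has
weight at most $1$. By symmetry so does $P$, and hence $\Delta\le4$. As
$\Delta\ge3$, some end of $P$ or $Q$ is red, say $p$, and so $\deg p\ge4$.
Therefore $\Delta=4$, each of $P$ and $Q$ has exactly one red vertex, and each
of these two vertices is on only one chord. In particular $p\ne p'$ and
$q\ne q'$.

Suppose there is a third chord $e$. Its ends are not red, and it joins $P$ to
$Q$ because both its sides contain red vertices. One side contains $t$ and
$p$, so the other is light with tip $t'$. Thus $q'$ is not red, and $e$ is
incident with $p'$ or $q'$. Now $p$ and $q$ are both red, so by symmetry we
may assume that $e$ joins $p'$ to $Q-q'$. Then
$(\{h,t'\},Q-q';\{t,p,p',q'\})$ is a model, a contradiction.

So there are just two chords, and $Z$ is the $6$-cycle $tpp't'q'q$. If $q$ is
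red then $G\cong D$, with $z=t$. If $q'$ is red then $G\cong G_{7,3,3}$, with
spine $q'qtht'p'p$.
\end{proof}

For nonplanar graphs we need three small obstructions.

\begin{lemma}\label{lem:k33}
Each of the following changes to $K_{3,3}$ creates a $K_{2,4}$ minor.
\hangitem (a) Adding a path of length two from $u$ to $v$, through $w$ or
through a new vertex.
\hangitem (b) Subdividing two disjoint edges.
\hangitem (c) Subdividing an edge at $w$ and adding the edge $wu$.
\end{lemma}

\begin{proof}
In (a), $u$ and $v$ have four common neighbors. In (b), if the edges are
$ua_1$ and $va_2$, then $\{u,a_2\}$ and $\{v,a_1\}$ do. In (c), if $wa_2$ is
subdivided, then $\{w\}$ and $\{v,a_2\}$ do.
\end{proof}

A \textit{frame} consists of a cycle $T$, three disjoint paths $M_1,M_2,M_3$
called \textit{legs}, and two further vertices $u,v$. The leg $M_i$ runs from
$b_i$ to $a_i$ and meets $T$ exactly in $b_i$, and both $u$ and $v$ are joined
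to $a_1,a_2,a_3$. A leg is \textit{trivial} if $a_i=b_i$.

\begin{lemma}\label{lem:frame}
Let $J$ be a frame in a graph with no $K_{2,4}$ minor. Then $T$ is a triangle.
If at most one leg is trivial, then every $J$-path either is the edge $uv$ or
has both ends on one leg.
\end{lemma}

\begin{proof}
If, say, the $b_1b_2$-path in $T-b_3$ has an inner vertex $s$, then the two
components of $(T-\{s,b_3\})\cup M_1\cup M_2$ have the common neighbors
$u,v,s,b_3$. So $T$ is a triangle.

Let $Q$ be a $J$-path. If it joins $u$ to $v$, it is an edge, as otherwise it
forms a subdivided $K_{2,4}$ with the paths $ua_iv$. If it joins two legs, say
$M_1$ and $M_2$, then rerouting the edge $b_1b_2$ along $M_1$, $Q$ and $M_2$
gives a frame whose cycle is not a triangle. Up to symmetry, the only case
left to exclude is that $Q$ joins $u$ to $M_1$ and $M_2$ is nontrivial. The
set $(M_1-a_1)\cup(M_3-a_3)$ is nonempty and connected. After contracting it
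to a vertex $w$, we find in $J$ a copy of $K_{3,3}$ with $wa_2$ subdivided.
Now $Q$ either joins $u$ to $w$, or joins $u$ to $a_1$ and has an inner
vertex. This contradicts Lemma \ref{lem:k33}(c) or (b).
\end{proof}

\begin{lemma}\label{lem:nonplanar}
A $3$-connected nonplanar graph $G$ with no $K_{2,4}$ minor is isomorphic to
one of $K_5$, $K_{3,3}$, $A$, $A^+$, $B$, $B^+$, $C$, $C^+$.
\end{lemma}

\begin{proof}
Let $K\subseteq G$ be a subdivision of $K_5$ or $K_{3,3}$. Each component of
$G-V(K)$ has at least three neighbors in $K$. Subdividing an edge of $K_5$
gives its ends four common neighbors, so in the first case $G=K=K_5$. If
$K=K_{3,3}$, then by Lemma \ref{lem:k33}(a) there is no vertex outside $K$ and
each part spans at most one edge. So $G$ is $K_{3,3}$, $A$ or $A^+$.

Otherwise some edges of $K_{3,3}$ are subdivided. By Lemma \ref{lem:k33}(b)
they have a common end, say $w$. Let $L_i$ be the path replacing $wa_i$, where
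$L_1$ has an inner vertex. As $G-\{w,a_1\}$ is connected, some $K$-path $Q$
joins an inner vertex $p$ of $L_1$ to a vertex $q$ outside $L_1$. If $q=u$,
then $(K\cup Q)\edel ua_1$ is a subdivision of $K_{3,3}$ in which $p$ replaces
$a_1$ and $pv$ is subdivided. By Lemma \ref{lem:k33}(b), $L_2$ and $L_3$ are
then single edges, so we may exchange the names $w,u,v$ with $a_1,a_2,a_3$.
The case $q=v$ is the same. Hence we may assume that $q\in L_2-w$.

Now $J=K\cup Q$ is a frame with $(b_1,b_2,b_3)=(p,q,w)$, and $M_1$ and $M_3$
are nontrivial. We apply Lemma \ref{lem:frame}. A component of $G-V(J)$ has at
least three neighbors, so they all lie on one leg. Thus $\{a_i,b_i\}$
separates $u$ from the inner vertices of $M_i$ and from the components
attached to $M_i$. By $3$-connectivity there are no such vertices or
components. So $J$ is $B$ or $C$, and $G$ is $J$ or $J+uv$.
\end{proof}

This completes the proof of Theorem \ref{thm:three}.

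\section{The $2$-connected case}\label{sec:two}

Let $x\ne y$. A graph is \textit{$xy$-outerplanar} if it has a hamilton
$xy$-path and a plane drawing with all other edges on one side of this path.
An \textit{$xy$-piece} is a nonempty union of $xy$-paths. Replacing an edge
$ab$ of an $xy$-piece by an $ab$-piece gives another $xy$-piece. Here and in
all such replacements, the inserted vertices other than the two ends are new.
If a $2$-connected graph is the union of two edge-disjoint subgraphs, each
with an edge, that share only $x$ and $y$, then both are $xy$-pieces, because
any two edges lie on a cycle.

The next two lemmas are versions of \cite[Lemmas 3.3 and 3.4]{EMOT}. The first
is proved by essentially the same induction as there.

\begin{lemma}\label{lem:piece}
Let $H$ be an $xy$-piece in which no disjoint connected sets $X\ni x$ and
$Y\ni y$ have two common neighbors. Then $H$ is $xy$-outerplanar.
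\end{lemma}

\begin{proof}
Use induction on $|E(H)|$, a single edge being trivial. If $xy\in E(H)$, draw
$H\edel xy$ by induction and add $xy$. Otherwise the hypothesis rules out two
internally disjoint $xy$-paths, so some vertex $z$ separates $x$ from $y$.
Then $H$ is the union of an $xz$-piece and a $zy$-piece sharing only $z$. Each
inherits the hypothesis, since a set containing $z$ can be extended along a
path in the other. Place their drawings end to end.
\end{proof}

\begin{lemma}\label{lem:replace}
Suppose $G$ has no $K_{2,4}$ minor, and $xzy$ is a path with $\deg z=2$.
Replacing this path by an $xy$-outerplanar graph $H$ creates no $K_{2,4}$
minor.
\end{lemma}

\begin{proof}
A vertex of degree $2$ cannot be all of $X$ or $Y$ in a model $(X,Y;S)$. So if
it is not in $S$, contracting an edge at it preserves the minor. It follows
that two operations on $G$ are safe. We may subdivide an edge at $z$, because
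two adjacent vertices of degree $2$ cannot both be in $S$. We may also add
$xy$: a model with $z\in S$ does not need this edge, and a model with
$z\notin S$ gives one in $G/xz$.

Now use induction on $|V(H)|$. If $H$ is a single edge, the new graph is a
minor of $G$. Otherwise, after adding edges, $H$ is a triangulated polygon
with $xy$ on its boundary. Identify $z$ with the third vertex of the triangle
on $xy$. Then $H$ consists of $xy$, a smaller $xz$-outerplanar graph and a
smaller $zy$-outerplanar graph. In $G$, add $xy$, subdivide $xz$ and $zy$, and
apply induction to each of the two new paths.
\end{proof}

A set of edges is \textit{subdividable} if subdividing each of them once
yields a graph with no $K_{2,4}$ minor.

\begin{theorem}[\cite{EMOT}]\label{thm:two}
A block $G$ has no $K_{2,4}$ minor if and only if it has one of the following
forms.
\hangitem (i) An outerplanar graph.
\hangitem (ii) Three $xy$-outerplanar graphs, each with at least three
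vertices and any two sharing only $x$ and $y$, with or without the edge $xy$.
\hangitem (iii) A $3$-connected graph $G_0$ with no $K_{2,4}$ minor, in which
each edge $xy$ of a subdividable set $F$ (possibly empty) has been replaced by
an $xy$-outerplanar graph.
\end{theorem}

\begin{proof}
Outerplanar graphs have no $K_{2,3}$ minor. For (ii), apply Lemma
\ref{lem:replace} three times, starting from $K_{2,3}+xy$. For (iii), apply it
repeatedly, starting from $G_0$ with $F$ subdivided.

Conversely, let $G$ have no $K_{2,4}$ minor and not be outerplanar. By Lemma
\ref{lem:piece}, an $xy$-piece $H\subseteq G$ is $xy$-outerplanar whenever it
has two \textit{detours}, meaning internally disjoint $xy$-paths of length at
least two that meet $H$ only in $x$ and $y$.

Suppose $G$ contains no subdivision of $K_4$. Then it contains a subdivision
of $K_{2,3}$, made of three $xy$-paths. Their interiors lie in different
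components of $G-\{x,y\}$, since a path between two of them would give a
subdivision of $K_4$. A fourth component would give a $K_{2,4}$ minor. Each of
the three components, with its edges to $x$ and $y$, is a piece with two
detours. So (ii) holds.

Suppose $G$ contains a subdivision $K$ of $K_4$. Every $2$-connected graph
with this property arises from a $3$-connected graph $G_0$ by replacing each
edge by a piece. Indeed, if it is not $3$-connected, split it at a $2$-cut
$\{x,y\}$ into pieces $H$ and $J$ with at least three vertices each. We may
take the four branch vertices of $K$ to be in $J$, and the edge $xy$, if
present, to be in $H$. The edges of $K$ in $H$, if any, form an $xy$-path. So
induction applies to the $2$-connected graph $J+xy$, after which we replace
$xy$ by $H$.

Since $G_0$ is $3$-connected, each of these pieces has two detours, and so is
$xy$-outerplanar for its ends $x,y$. Let $F$ consist of the edges of $G_0$
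whose pieces have at least three vertices. Subdividing $F$ gives a minor of
$G$, so $F$ is subdividable and (iii) holds.
\end{proof}

Subsets of subdividable sets are subdividable, so only the maximal ones need
to be found. The following combines Theorem 3.6 and Lemma 3.7 of \cite{EMOT}.
Subgraphs stand for their edge sets.

\begin{theorem}[\cite{EMOT}]\label{thm:sub}
The graphs of Theorem \ref{thm:three} have exactly the following maximal
subdividable sets.
\hangitem (i) A wheel: the rim and one spoke (in $K_4$, for any choice of
hub). In $W_5$ also two opposite spokes together with one rim edge at each of
the other two rim vertices.
\hangitem (ii) $G^+_{5,2,2}$: the spanning trees of the $K_{2,3}$ formed by
the edges at $v_2$ and $v_4$.
\hangitem (iii) $G_{6,2,2}$: the six images of the spine under automorphisms.
\hangitem (iv) Any other $G^{(+)}_{n,r,s}$ with $n\ge6$ and $r\le s$: the
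spine, and the second spine if $r=2$. In $G^+_{6,2,2}$ also the path
$v_1v_2v_6v_5v_4v_3$, and in $G_{7,2,3}$ also
$\{v_1v_2,v_4v_5,v_6v_7,v_3v_7\}$. Here we omit $G_{6,2,3}$, which is
isomorphic to $G^+_{6,2,2}$.
\hangitem (v) $D$: the three rungs and one edge at $z$.
\hangitem (vi) $K_5$: the empty set. $K_{3,3}$: the edges at any one vertex.
$A$: the edges at $w$. $A^+$: the edge $wa_3$. $B$, $B^+$, $C$, $C^+$: the
rungs.
\end{theorem}

\begin{proof}
We identify $G_{7,2,3}$ with $D\edel a_2a_3$ by
$(v_1,\ldots,v_7)=(b_2,a_2,z,a_3,b_3,b_1,a_1)$. Its extra set in (iv) then
consists of the rungs and $za_1$.

\step{The listed sets are subdividable.}
An admissible path stays admissible when its edges are subdivided. So Lemma
\ref{lem:path} covers spines, second spines and their images under
automorphisms, including the extra path in $G^+_{6,2,2}$. It also covers a
wheel with the rim and one spoke subdivided: go around the rim, finishing at
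that spoke, and then along the spoke to the hub.

The other sets come from Lemma \ref{lem:hats}. The graph $\hD$ gives (v) and
the extra set of $G_{7,2,3}$. Contracting $b_1b_2b_3$ in $\hD$ gives the trees
in (ii) that are not paths, while the paths are images of the spine. An extra
set of $W_5$ becomes a set from (ii) when the other two rim vertices are
joined. For (vi), contract either the triangle $b_1b_2b_3$ or some of the
subdivided rungs of $\hC$, and delete $uv$ if necessary.

\smallskip
No listed set contains another in the same graph. So it remains to show that
each subdividable set $F$ lies in a listed set. We now allow $S$ in a model
$(X,Y;S)$ to include edges between $X$ and $Y$, which stand for their
subdividing vertices. Then $F$ cannot contain all the edges in $S$.

\step{Wheels.}
Let $h$ be the hub. If $ha,hb\in F$ and $cd$ is a rim edge avoiding $a$ and
$b$, then $h$ and the rim minus $\{c,d\}$ give a model with
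$S=\{c,d,ha,hb\}$. So $F$ contains at most one spoke, unless the wheel is
$K_4$, or it is $W_5$ and $F$ contains exactly two spokes, which are opposite.
A $4$-cycle of $K_4$, or of $W_5$ through two opposite spokes, has all its
edges between two disjoint connected sets, so it does not lie in $F$. This
gives (i) for $W_5$. In $K_4$ it forces $F$ to omit two adjacent edges, which
again gives (i).

\step{The graphs $G^{(+)}_{n,r,s}$.}
Let $e=v_jv_n\in F$ be off the spine. Suppose $i\le n-3$ and both $v_i$ and
$v_{i+1}$ are adjacent to $v_n$. Let $Y$ be the cycle $v_1\ldots v_{n-2}$
minus $\{v_i,v_{i+1}\}$. Then $j\in\{i,i+1\}$, as otherwise
$(\{v_n\},Y;\{v_i,v_{i+1},v_{n-1},e\})$ is a model. This applies for
$2\le i\le s$, and also for $i=1$ if $v_1v_n$ is present. Moreover, if $j=3$
and $r\ge3$ then
$(\{v_{n-1},v_n\},\{v_3,\ldots,v_{n-3}\};\{v_1,v_2,v_{n-2},e\})$ is a model.
Hence
\begin{equation}\label{eq:one}
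\begin{array}{l}
\text{either $e=v_2v_n$ and $s=2$,}\\
\text{or $e=v_3v_n$, $r=2$, $s\le3$ and $v_1v_n$ is absent.}
\end{array}
\end{equation}
We also have the models
\begin{align}
&(\{v_1,v_2\},\{v_3,\ldots,v_{n-3},v_n\};\{v_{n-2},v_{n-1},v_2v_3,v_2v_n\})
 &&\text{if $n\ge6$,}\label{eq:two}\\
&(\{v_1,v_2\},\{v_5,v_6\};\{v_3,v_4,v_1v_5,v_2v_6\})
 &&\text{if $n=6$.}\label{eq:three}
\end{align}
We use \eqref{eq:one} and \eqref{eq:two} together with their images under
reversal of the spine.

In $G^+_{5,2,2}$, \eqref{eq:one} confines $F$ to the stated $K_{2,3}$. Each
$4$-cycle of this subgraph is excluded as for wheels: for $v_1v_2v_3v_4$, use
the sets $\{v_1,v_3\}$ and $\{v_2,v_4,v_5\}$. So $F$ is a forest, giving (ii).

In the prism, by \eqref{eq:two} and symmetry, $F$ has at most one edge in each
triangle. By \eqref{eq:three} and symmetry, two such edges do not lie on a
common $4$-cycle. This gives (iii).

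In (iv), by \eqref{eq:one}, the only possible edges of $F$ off the spine are
$v_1v_{n-1}$ when $r=2$, $v_2v_6$ in $G^+_{6,2,2}$, and $v_3v_7$ in
$G_{7,2,3}$. By \eqref{eq:two}, the first excludes $v_{n-2}v_{n-1}$ and the
second excludes $v_2v_3$. By \eqref{eq:three}, these two exclude each other.
So we are done unless the graph is $D\edel a_2a_3$ and $za_1\in F$. In this
graph \eqref{eq:one} excludes each of $a_1a_2$, $a_1a_3$ and $b_2b_3$. For
$\{i,j\}=\{2,3\}$, the models
\begin{gather*}
(\{a_1,a_i\},\{z,a_j,b_j\};\{b_1,b_i,za_1,za_i\}),\\
(\{a_1,b_1\},\{z,a_i,b_i\};\{a_j,b_j,za_1,b_1b_i\})
\end{gather*}
show that $za_1$ excludes $za_i$ and $b_1b_i$. Only the rungs remain, giving
(iv).

\step{The exceptional graphs.}
The exclusions just found in $D\edel a_2a_3$ hold in $D$, under every
permutation of the indices. So $F$ has no edge $a_ia_j$ or $b_ib_j$, and at
most one edge at $z$. This gives (v).

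We have already seen that no edge of $K_5$ can be subdivided. In $K_{3,3}$,
$A$ and $A^+$, Lemma \ref{lem:k33}(a) and (c) exclude the added edges and all
edges meeting them, and by (b) the edges of $F$ have a common end. In $B$,
$B^+$, $C$ and $C^+$, Lemma \ref{lem:frame} excludes $uv$ and the edges
$b_ib_j$. The contraction in its proof, with Lemma \ref{lem:k33}(b), excludes
$ua_1$, and likewise every $ua_i$ and $va_i$. This gives (vi).
\end{proof}

Since $K_{2,4}$ is $2$-connected, it is a minor of a graph only if it is a
minor of some block. We have therefore proved the full result
\cite[Theorem 3.8]{EMOT}.

\begin{theorem}[Ellingham, Marshall, Ozeki and Tsuchiya]
The graphs with no $K_{2,4}$ minor are exactly those in which every block has
one of the three forms in Theorem \ref{thm:two}, with $G_0$ taken from Theorem
\ref{thm:three} and $F$ contained in a set from Theorem \ref{thm:sub}.
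\end{theorem}

\section{Consequences}\label{sec:cons}

Applications to hamiltonicity and genus can be found in
\cite[Section 4]{EMOT}. We add two remarks. First, Step 1 of Lemma
\ref{lem:planar} identifies a vertex that can be deleted in Dieng and
Gavoille's theorem.

\begin{corollary}
Deleting any vertex of maximum degree from a $3$-connected planar graph with
no $K_{2,4}$ minor leaves an outerplanar graph.
\end{corollary}

Second, we recover the count in \cite{EMOT}. Each $G=G^{(+)}_{n,r,s}$ is
$3$-connected. Indeed, $G-v_1$ and $G-v_n$ are hamiltonian, so a $2$-cut would
avoid $v_1$ and $v_n$. But every other vertex is adjacent to one of these two,
and they are joined by three internally disjoint paths, with interiors
$\{v_2\}$, $\{v_{n-1}\}$ and $\{v_{s+1},v_{n-r}\}$.

For $n\ge5$ there are $n-4$ choices of $(r,s)$ with $r\le s$, so with the
wheel we have $2n-7$ graphs. Their degree sequences are distinct, except that
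$G_{n,2,n-3}$ is isomorphic to $G^+_{n,2,n-4}$, or to $W_5$ when $n=5$. Thus
$\G$ has $2n-8$ isomorphism classes of order $n$. Counting edges as well, we
obtain the following.

\begin{corollary}
For $n\ge9$ there are, up to isomorphism, exactly $2n-8$ graphs of order $n$
that are $3$-connected and have no $K_{2,4}$ minor. For $n\ge6$, the largest
number of edges in such a graph is $2n-1$, attained by $G^+_{n,2,n-3}$.
\end{corollary}

The last corollary of the arXiv version of \cite{EMOT} gives the bound $2n-2$
for $3$-connected graphs with $n\ge7$. The graphs $G^+_{n,r,s}$ with $r+s=n-1$
show that this should read $2n-1$.

\end{document}
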